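\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{notation}{%
  \begin{list}{}%
    {\setlength{\itemindent}{0pt}
     \setlength{\labelwidth}{4\parindent}
     \setlength{\labelsep}{\parindent}
     \setlength{\leftmargin}{5\parindent}
     \setlength{\itemsep}{0pt}}}%
  {\end{list}}

\newcommand{\f}{\varphi}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\hhat}{{\hat h}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Orbit}{\mathcal{O}}
\newcommand{\tors}{{\textup{tors}}}

\begin{document}

\title[Degrees on Abelian Varieties via Equivalence of Norms]
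{Arithmetic and Dynamical Degrees on Abelian Varieties via Equivalence
of Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\f$ be a dominant self-map of an abelian variety over~$\Qbar$.
Silverman, building on joint work with Kawaguchi, showed that every
Zariski dense $\f$-orbit has arithmetic degree equal to the dynamical
degree of~$\f$. We give a one-page proof of this theorem from textbook
facts. If $f$ is the linear part of~$\f$, then heights along a dense
orbit and degrees of iterates are measured by two norms on the
finite-dimensional space $\ZZ[f]\otimes\RR$, and any two such norms
are equivalent. The argument does not assume the case of isogenies and
does not decompose the abelian variety. It works in every
characteristic, provided that the N\'eron--Tate height is
nondegenerate.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is $\Qbar$ or, more generally, an algebraically closed
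field carrying a theory of heights in the sense of
\cite[Chapters~2--5]{Lang}. Consider a dominant rational self-map~$\f$
of a smooth projective variety $X/K$ of dimension $d\ge1$. Fix an ample
divisor~$H$ on~$X$ and an associated Weil height $h_{X,H}\ge1$.

\begin{definition}
The \emph{dynamical degree} of $\f$ is
\[
  \delta(\f)=\lim_{n\to\infty}\bigl((\f^n)^*H\cdot H^{d-1}\bigr)^{1/n}.
\]
\end{definition}

\begin{definition}
If the orbit $\Orbit_\f(x)=\{\f^n(x):n\ge0\}$ of $x\in X(K)$ avoids the
indeterminacy locus of~$\f$, its \emph{arithmetic degree} is
\[
  \alpha(\f,x)=\lim_{n\to\infty}h_{X,H}\bigl(\f^n(x)\bigr)^{1/n},
\]
provided that the limit exists.
\end{definition}

Over~$\Qbar$, the arithmetic degree never exceeds the dynamical degree
\cite{KS1,Mat1}, and dense orbits are expected to attain this bound.

\begin{conjecture}[Kawaguchi--Silverman \cite{KS1}]
\label{conj:KS}
Suppose that $K=\Qbar$ and that $\Orbit_\f(x)$ is Zariski dense
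in~$X$. Then $\alpha(\f,x)$ exists and equals~$\delta(\f)$.
\end{conjecture}

Kawaguchi and Silverman \cite{KS2} proved Conjecture~\ref{conj:KS} for
isogenies of abelian varieties. Silverman \cite{Sil} deduced it for all
dominant self-maps of abelian varieties, and Matsuzawa and Sano
\cite{MS} went on to self-morphisms of semi-abelian varieties. Other
cases are surveyed in~\cite{Mat2}. Our purpose is to give a short,
direct proof of Silverman's theorem.

We say that an abelian variety $A/K$ has \emph{nondegenerate height} if
the N\'eron--Tate height of an ample symmetric divisor is positive
definite on $A(K)\otimes\RR$. The choice of divisor is immaterial,
since any two of these heights are bounded by constant multiples of one
another. It is classical that every abelian variety over~$\Qbar$ has
nondegenerate height \cite[Proposition~B.5.3]{HS}.

\begin{theorem}
\label{thm:main}
Let $A/K$ be an abelian variety. If $K\ne\Qbar$, assume that $A$ has
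nondegenerate height. Then for every dominant rational map
$\f:A\dashrightarrow A$ and every $P\in A(K)$ with Zariski dense
orbit, the limit $\alpha(\f,P)$ exists and
\[
  \alpha(\f,P)=\delta(\f).
\]
\end{theorem}

\begin{remark}
The statement in \cite{Sil} allows function fields and makes no
nondegeneracy assumption, although the isogeny theorem on which it
rests is proved in \cite{KS2} over~$\Qbar$. In that generality the
statement is false. For the algebraic closure of a one-variable
function field there are two possibilities. If the constants are
algebraic over a finite field, then nondegeneracy is automatic, so
Theorem~\ref{thm:main} gives the unrestricted statement. For all other
constant fields, constant elliptic curves give counterexamples, while
Theorem~\ref{thm:main} still applies to every $A$ with trivial trace.
See Section~\ref{sec:aux}.
\end{remark}

\begin{remark}
The original proof has two layers. For an isogeny, \cite{KS2} takes a
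nef real eigendivisor and determines where its canonical height
vanishes, using the structure theory of N\'eron--Severi groups and
endomorphism algebras. To allow translations, \cite{Sil} splits $A$ up
to isogeny into a factor to which \cite{KS2} applies and a unipotent
factor that is estimated separately, and then follows both degrees
through products and finite maps.

The closest argument that we know is due to Shibata
\cite[Section~5]{Shi}, who describes the points of less than maximal
height growth when $K=\Qbar$ and $\delta(\f)>1$. The idea of combining
the N\'eron--Tate pairing with the linear relations among the iterates
of an isogeny in $\End(A)\otimes\QQ$ is already there. Shibata computes
with the resulting recurrence, and also uses a splitting of~$A$.

Here we evaluate polynomials in the linear part of~$\f$ at the single
point $R=\f(P)-P$. Density of the orbit makes this evaluation
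injective, and equivalence of norms then compares heights with degrees
directly. No eigendivisor, Jordan form, splitting or case distinction
is needed. The existence of $\alpha(\f,P)$ and the inequality
$\alpha(\f,P)\le\delta(\f)$ come out of the proof and are not quoted.

The two norms are classical, and comparing the height of $g(R)$ with a
norm of the endomorphism~$g$ is a familiar device in work on unlikely
intersections; see for instance~\cite{Via}. Polynomials in the linear
part also enter the study of dense orbits by Ghioca and
Scanlon~\cite{GS}. Finally, \cite{HuSong} mentions recent work of Hu
and Ingram on height growth for self-morphisms of abelian varieties.
We have not seen that work, so our comparison does not extend to it.
\end{remark}

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:prelim}
recalls why degrees define a norm on endomorphisms.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
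Section~\ref{sec:aux} reviews the standard cases of nondegeneracy and
shows that the assumption cannot be dropped.

\section{Notation}
\label{sec:notation}

Tensor products are over~$\ZZ$, and the following symbols keep their
meaning from now on.

\begin{notation}
\item[$A$]
an abelian variety over $K$ of dimension $d\ge1$.
\item[$\End(A)$]
its ring of group endomorphisms, a free $\ZZ$-module of finite rank
\cite[Section~19]{Mum}.
\item[$H$]
an ample symmetric divisor on $A$.
\item[$\hhat$]
the N\'eron--Tate height of $H$. It is a nonnegative quadratic form on
$A(K)$ with $\hhat=h_{A,H}+O(1)$ \cite[Chapter~5]{Lang}, and we extend
it to $A(K)\otimes\RR$.
\item[$\|x\|$]
the seminorm $\hhat(x)^{1/2}$. Nondegeneracy says that it is a norm on
$A(K)\otimes\RR$.
\item[$|g|$]
the number $(g^*H\cdot H^{d-1})^{1/2}$, for $g\in\End(A)$.
\item[$\f$]
a dominant rational self-map of $A$.
\item[$f$]
the linear part of $\f$, given by $f(x)=\f(x)-\f(0)$.
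\item[$\ll,\ \asymp$]
$a_n\ll b_n$ means $a_n\le Cb_n$ for all $n\ge1$, with $C$ independent
of~$n$, and $a_n\asymp b_n$ means $a_n\ll b_n\ll a_n$.
\end{notation}

\begin{remark}
A rational map between abelian varieties is everywhere defined, and is
a homomorphism followed by a translation \cite[Theorem~3.1 and
Corollary~2.2]{Mil}. Thus $f$ is a surjective element of $\End(A)$.

Taking $H$ symmetric loses nothing. Indeed, replacing an ample~$H$ by
$H+[-1]^*H$, which is numerically equivalent to~$2H$, multiplies the
intersection numbers defining $\delta(\f)$ by~$2^d$. It changes the
heights defining $\alpha(\f,P)$ by bounded factors, because any two
ample heights with values in $[1,\infty)$ have bounded ratio.
\end{remark}

\section{Preliminary material}
\label{sec:prelim}

We need one standard fact. It is a form of the positivity of the Rosati
involution \cite[Section~21]{Mum}, but it is quickly proved directly.

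\begin{lemma}
\label{lem:norm}
The function $g\mapsto|g|$ extends to a norm on $\End(A)\otimes\RR$.
\end{lemma}

\begin{proof}
Put $q(g)=g^*H\cdot H^{d-1}\in\ZZ$. For $a,b,c\in\End(A)$, the theorem
of the cube \cite[Section~6]{Mum} gives
\[
  (a+b+c)^*H+a^*H+b^*H+c^*H\sim(a+b)^*H+(a+c)^*H+(b+c)^*H.
\]
Hence $q(a+b)-q(a)-q(b)$ is biadditive. Also $q(-a)=q(a)$ by the
symmetry of~$H$, so $q$ is a quadratic form.

Let $g\ne0$. Choose $m\ge1$ with $mH$ very ample, and then an effective
divisor $D\sim mH$ that passes through~$0$ but misses some other point
of~$g(A)$. Then $g^*D$ is a nonzero effective divisor, so
$mq(g)=g^*D\cdot H^{d-1}>0$. Thus $q$ is positive definite over~$\QQ$.
Diagonalizing it over~$\QQ$ shows that it is positive definite
over~$\RR$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ZZ[f]\subset\End(A)$ be the ring of polynomials in~$f$, and put
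\[
  V=\ZZ[f]\otimes\RR,\qquad R=\f(P)-P,\qquad s_n=1+f+\dots+f^{n-1}.
\]
Since $\f(x)-\f(y)=f(x-y)$, we have $\f^{i+1}(P)-\f^i(P)=f^i(R)$.
Summing over $0\le i<n$ gives
\begin{equation}
  \label{eqn:orbit}
  \f^n(P)=P+s_n(R).
\end{equation}

We claim that the group homomorphism
\[
  \ZZ[f]\longrightarrow A(K),\qquad g\longmapsto g(R),
\]
is injective. Suppose that $g(R)=0$. As $g$ commutes with~$s_n$,
equation~\eqref{eqn:orbit} gives $g(\f^n(P))=g(P)$ for all~$n$. So $g$
is constant on a Zariski dense set, and therefore $g=0$.

Because $\RR$ is flat over~$\ZZ$, the induced linear map
$V\to A(K)\otimes\RR$ is also injective. By nondegeneracy,
$g\mapsto\|g(R)\|$ is then a norm on~$V$. Lemma~\ref{lem:norm} provides
a second norm $g\mapsto|g|$. The two are equivalent, since $V$ has
finite dimension, and so \eqref{eqn:orbit} yields
\begin{equation}
  \label{eqn:compare}
  \bigl\|\f^n(P)-P\bigr\|=\bigl\|s_n(R)\bigr\|\asymp|s_n|.
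\end{equation}
The triangle inequality and the relation $h_{A,H}=\hhat+O(1)$ show that
$h_{A,H}(x)^{1/2}-\|x-P\|$ is bounded on~$A(K)$. As $h_{A,H}\ge1$, we
obtain from \eqref{eqn:compare} that
\[
  h_{A,H}\bigl(\f^n(P)\bigr)^{1/2}\asymp1+|s_n|.
\]
Now $f^n=1+(f-1)s_n$, and multiplication by $f-1$ is a bounded linear
operator on~$V$, so $|f^n|\ll1+|s_n|$. Bounding $|s_n|$ from above by
the triangle inequality, we arrive at
\begin{equation}
  \label{eqn:sandwich}
  |f^n|\ll h_{A,H}\bigl(\f^n(P)\bigr)^{1/2}\ll\sum_{i=0}^{n-1}|f^i|.
\end{equation}

It remains to take $n$th roots. The maps $\f^n$ and $f^n$ differ by a
translation, and translations preserve numerical classes of divisors.
Hence $(\f^n)^*H\cdot H^{d-1}=|f^n|^2$, and so
\[
  \lim_{n\to\infty}|f^n|^{1/n}=\delta(\f)^{1/2}.
\]
(This limit exists by Gelfand's formula, as $|g|$ is equivalent to the
operator norm of multiplication by $g$ on~$V$.) Each $|f^n|^2$ is a
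positive integer, so $\delta(\f)\ge1$. For every $r>\delta(\f)^{1/2}$,
the sum in \eqref{eqn:sandwich} is therefore $O(r^n)$. Thus
\eqref{eqn:sandwich} shows that $h_{A,H}(\f^n(P))^{1/n}$ converges
to~$\delta(\f)$.
\end{proof}

\section{An auxiliary lemma and an example}
\label{sec:aux}

Nothing in this section is new. We include the classical proof of
part~(a) below to make clear that, over~$\Qbar$, the only finiteness
theorem of arithmetic behind Theorem~\ref{thm:main} is Northcott's.

\begin{lemma}
\label{lem:nondeg}
An abelian variety $A/K$ has nondegenerate height in each of the
following cases.
\begin{itemize}
\item[\textup{(a)}]
$K$ is the algebraic closure of a field $F$, and over each finite
extension of~$F$, projective spaces have only finitely many points of
bounded height. By Northcott's theorem, this covers $K=\Qbar$ and
$K=\overline{\FF_p(t)}$.
\item[\textup{(b)}]
$K$ is the algebraic closure of a one-variable function field over an
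algebraically closed field~$k$, and the $K/k$-trace of $A$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to show that $\hhat$ is positive definite on
$\Gamma\otimes\RR$ for each finitely generated subgroup
$\Gamma\subset A(K)$. The points of~$\Gamma$ are defined over a single
finite extension of~$F$, so only finitely many of them satisfy
$\hhat\le1$. In particular, a point of~$\Gamma$ of height zero has
finitely many multiples and is torsion. Hence there is an $\epsilon>0$
such that $\hhat>\epsilon$ at every nonzero point of the lattice
$\Gamma/\Gamma_\tors$. If the semidefinite form $\hhat$ had a nonzero
null vector in $\Gamma\otimes\RR$, then the symmetric convex set
$\{\hhat\le\epsilon\}$ would have infinite volume. By Minkowski's
theorem it would contain a nonzero lattice point, a contradiction.

(b) Let $\tau:B_K\to A$ be the $K/k$-trace. It is a standard complement
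to the Lang--N\'eron theorem that $\hhat$ induces a positive definite
form on $\bigl(A(K)/\tau B(k)\bigr)\otimes\RR$; see
\cite[Chapter~6, Section~5]{Lang} or \cite[Section~9]{Con}. Now take
$B=0$.
\end{proof}

The analogue of Conjecture~\ref{conj:KS} is known to fail over general
function fields; see the discussion of other ground fields
in~\cite{Mat2}. It already fails for elliptic curves.

\begin{example}
Let $K$ be the algebraic closure of a one-variable function field over
an algebraically closed field~$k$. If $k=\overline{\FF}_p$, then
$K=\overline{\FF_p(t)}$ and Lemma~\ref{lem:nondeg}(a) applies.
Otherwise, every elliptic curve $E/k$ has a point $P\in E(k)$ of
infinite order \cite[Theorem~10.1]{FJ}. In characteristic zero one may
take $P=(3,5)$ on $y^2=x^3-2$. Let $\f$ be multiplication by~$2$
on~$E_K$. The orbit of~$P$ is infinite, hence Zariski dense. Its points
have constant coordinates, hence bounded height. Therefore
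\[
  \alpha(\f,P)=1<4=\delta(\f).
\]
\end{example}

\end{document}
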